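\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Pone}{{\mathbf P^1}}
\newcommand{\Aone}{{\mathbf A^1}}
\newcommand{\oh}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathbf F}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\HQ}{\mathcal{HQ}_{\bd}}
\newcommand{\poinc}{\mathcal P}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Zp}{Z^{\mathrm{punct}}}
\newcommand{\Zb}{Z^{\mathrm{based}}}

\begin{document}
\title[Poincar\'e polynomials of hyperquot schemes]
{A Short Proof of Chen's Formula for the Poincar\'e Polynomials
of Hyperquot Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we give a short proof of Chen's product formula
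\cite{chen} for the Betti numbers of hyperquot schemes. We count points
over a finite field. The count is a product from the start, so no
combinatorial identity is needed to bring it into closed form.

Fix integers $0=s_0\leq s_1\leq\cdots\leq s_l\leq s_{l+1}=n$, and write
$\F=\F(n;\bs)$ for the variety of nested subspaces of dimensions
$s_1,\ldots,s_l$ in an $n$-dimensional vector space. For
$\bd=(d_1,\ldots,d_l)$, the hyperquot scheme $\HQ$ parametrizes chains
of coherent subsheaves
$$\A_1\subset\cdots\subset\A_l\subset\oh_\Pone^n$$
in which $\A_j$ has rank $s_j$ and degree $-d_j$.

Chen's proof extends the method used by Str{\o}mme \cite{str} for
$l=1$. She finds the fixed points of a torus action and their tangent
weights, and obtains a sum of rational functions indexed by
permutations. An induction and a polynomial identity then turn this sum
into a product. Monavari and Ricolfi \cite{mr} lift the formula to the
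Grothendieck ring of varieties, again by way of a torus action and a sum
over permutations.

The earlier work closest to ours is that of Finkelberg and Kuznetsov
\cite[\S2]{fk} on complete flags, where the computation is attributed to
Laumon \cite{lau}. They separate the defect of a flag at
$\infty\in\Pone$, its value at $\infty$, and a based flag. We take this
decomposition from them. They handle the defect with Kuznetsov's
stratification \cite{kuz}, and the based flags with a contracting
$\mathbb C^*$-action and Poincar\'e duality. For partial flags, Nakajima
\cite[\S4]{nak} found the Betti numbers of the based spaces from torus
fixed points; see \cite[\S6]{cdz} for a related factorization of
$\chi_t$-genera. Our contribution is to count the based flags directly
by Riemann--Roch, using one elementary lemma which also counts the
defects. No torus action, tangent weights or sum over permutations
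appear.

The plan is as follows.

In section \ref{quot}, we state the two theorems that we quote: the
nonsingularity of $\HQ$, and the passage from point counts to Betti
numbers.

In section \ref{ext}, we prove the lemma, which counts the extensions of
one flag by another.

In section \ref{count}, we apply it to punctual flags and to based flags.

In section \ref{poincare}, we multiply the results.

For a complex variety $X$, put $\poinc(X)=\sum_M b_{2M}(X)z^M$. As in
\cite{chen}, we abbreviate $f^{i,j}_k=1-t_i\cdots t_jz^k$. The formula to
be proved is Theorem 1 of that paper:

\begin{thm}[Chen]\label{main}
Over $\mathbb C$, the odd Betti numbers of $\HQ$ vanish, and
$$\sum_{\bd}\poinc(\HQ)\,t_1^{d_1}\cdots t_l^{d_l}
=\poinc(\F)\prod_{1\leq i\leq j\leq l}\ \prod_{s_{i-1}<k\leq s_i}
\frac{1}{f^{i,j}_{s_j-k}\;f^{i,j}_{s_{j+1}-k+1}}.$$
\end{thm}

Section \ref{special} illustrates the theorem and its proof in special
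cases.

\section{Hyperquot Schemes}\label{quot}

Write $\oh=\oh_\Pone$. Over any field, we call a chain
$\A=(\A_1\subset\cdots\subset\A_l)$ of coherent subsheaves of $\oh^n$ of
ranks $s_1,\ldots,s_l$ a \emph{flag of type $(n;\bs)$}. Each $\A_j$ is
locally free, although $\oh^n/\A_j$ may have torsion. The integers
$d_j=-\deg\A_j$ are nonnegative, and the \emph{weight} of $\A$ is
$t^\A=t_1^{d_1}\cdots t_l^{d_l}$.

The conditions $\A_j\subset\A_{j+1}$ define $\HQ$ as a closed subscheme
of a product of Quot schemes \cite{gro}. It is therefore defined and
projective over $\mathbb Z$, and its points over a field are the flags
of type $(n;\bs)$ and multidegree $\bd$ over that field. Like Chen, we
quote the following fact; see \cite{kim}, or \cite[Theorem 4.4]{mr}.

\begin{thm}[Kim]\label{smooth}
Over $\mathbb C$, the scheme $\HQ$ is nonsingular.
\end{thm}

In place of the theorems of Bia{\l}ynicki-Birula, we use a standard
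consequence of the Weil conjectures \cite{del}.

\begin{thm}[Grothendieck, Deligne]\label{weil}
Let $X$ be a projective scheme over $\mathbb Z$ with $X_{\mathbb C}$
nonsingular. Suppose that $P$ is a polynomial with
$\#X(\mathbb F_q)=P(q)$ for all prime powers $q$. Then the odd Betti
numbers of $X_{\mathbb C}$ vanish, and $\poinc(X_{\mathbb C})=P(z)$.
\end{thm}

So it suffices to count flags. From now on the ground field is
$K=\mathbb F_q$, and we set $z=q$ in $f^{i,j}_k$.

Write $\Pone=\Aone\cup\{\infty\}$. Let $K^s\subset K^n$ and
$\oh^s\subset\oh^n$ be the sums of the first $s$ summands, and let
$\ev(\A_j)\subset K^n$ be the image of $\A_j$ in the fiber of $\oh^n$ at
$\infty$. A flag of type $(n;\bs)$ is
\begin{enumerate}
\item \emph{punctual} if $\A_j$ agrees with $\oh^{s_j}$ over $\Aone$ for
all $j$;
\item \emph{based} if $\ev(\A_j)=K^{s_j}$ for all $j$.
\end{enumerate}
Let $Z_{n,\bs}$, $\Zp_{n,\bs}$ and $\Zb_{n,\bs}$ be the sums of the
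weights of all flags, all punctual flags and all based flags of type
$(n;\bs)$. These are power series in $t_1,\ldots,t_l$.

\section{Extensions of Flags}\label{ext}

Let $l\geq1$, and let $\oh^n$ be the direct sum of trivial bundles $E'$
and $E''$. A flag $\A$ in $\oh^n$ determines flags $\A'$ in $E'$ and
$\A''$ in $E''$, where $\A'_j=\A_j\cap E'$ and $\A''_j$ is the projection
of $\A_j$ to $E''$. We say that $\A$ is an \emph{extension} of $\A''$ by
$\A'$. Ranks and degrees add, so $t^\A=t^{\A'}t^{\A''}$.

Now fix any flags $\A'$ and $\A''$ with $l$ terms, and put
$\A'_{l+1}=E'$. Let
$$\HH\subset\bigoplus_{j=1}^l\sHom(\A''_j,E'/\A'_j)$$
be the coherent subsheaf of tuples $\phi=(\phi_1,\ldots,\phi_l)$ such that
\begin{equation}\label{compat}
\phi_j \bmod \A'_{j+1}\;=\;\phi_{j+1}|_{\A''_j}\qquad(1\leq j<l).
\end{equation}

\begin{lem}\label{key}
The extensions of $\A''$ by $\A'$ are in bijection with $H^0(\HH)$.
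Moreover, for $m\geq-1$,
$$h^0(\HH(m))=\sum_{j=1}^l
\chi\bigl(\sHom(\A''_j,\A'_{j+1}/\A'_j)(m)\bigr).$$
\end{lem}

\begin{proof}
A subsheaf $\A_j\supset\A'_j$ meets $E'$ in $\A'_j$ and projects onto
$\A''_j$ exactly when $\A_j/\A'_j$ is the graph of a map
$\phi_j:\A''_j\to E'/\A'_j$. The inclusion $\A_j\subset\A_{j+1}$ is then
equivalent to \eqref{compat}. This gives the bijection.

Filter $\HH$ by the subsheaves $\HH_j=\{\phi:\phi_i=0\text{ for }i>j\}$,
where $0\leq j\leq l$. By \eqref{compat}, the map $\phi\mapsto\phi_j$
embeds $\HH_j/\HH_{j-1}$ in $\sHom(\A''_j,\A'_{j+1}/\A'_j)$. This
embedding is onto: the $\A''_i$ are locally free, so locally we can solve
\eqref{compat} for $\phi_{j-1},\ldots,\phi_1$ in turn. Hence the sum in
the lemma is $\chi(\HH(m))$, and it remains to show that
$H^1(\HH(m))=0$.

Restriction and reduction give a map $\sHom(E'',E')\to\HH$. It is onto at
the generic point, where all the sheaves become vector spaces. Indeed,
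given $\phi$, lift $\phi_1$ to a map $\A''_1\to E'$. By \eqref{compat}, a
lift of $\phi_j$ extends to a lift of $\phi_{j+1}$, and the resulting lift
of $\phi_l$ extends to $E''$. Thus $\HH$ contains a quotient $\G$ of a
trivial bundle such that $\HH/\G$ is torsion. On a curve, $H^1$ is right
exact and vanishes on torsion sheaves. Since $H^1(\oh(m))=0$ for
$m\geq-1$, we get $H^1(\G(m))=0$, and then $H^1(\HH(m))=0$.
\end{proof}

\noindent\emph{Remark.}
The description of subsheaves by graphs is Goursat's lemma; compare
\cite[\S2.3]{kuz}. Equation \eqref{compat} has the same form as the one
defining the tangent space of $\HQ$ in \cite[Proposition 1]{chen}.

\section{Punctual and based flags}\label{count}

\begin{prop}\label{two}
With both products taken over $1\leq i\leq j\leq l$ and
$s_{i-1}<k\leq s_i$,
$$\Zp_{n,\bs}=\prod_{i,j,k}\frac1{f^{i,j}_{s_j-k}},\qquad
\Zb_{n,\bs}=\prod_{i,j,k}\frac1{f^{i,j}_{s_{j+1}-k+1}}.$$
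\end{prop}

\begin{proof}
We argue by induction on $n+l$. If $l=0$, all four expressions equal $1$.
If $s_1=0$, then $\A_1=0$ and no factor has $i=1$, so we may delete the
first term of the flag. Assume then that $s_1\geq1$, and put
$\bs-1=(s_1-1,\ldots,s_l-1)$.

In both cases we split off the first summand $\oh$ of $\oh^n$. A flag
$\I$ of rank one subsheaves of $\oh$ has the form
\begin{equation}\label{rankone}
\I_j=\oh(-D_j-\cdots-D_l)
\end{equation}
for unique effective divisors $D_1,\ldots,D_l$, which are arbitrary. If
$c_j=\deg D_j$, its weight is $\prod_j(t_1\cdots t_j)^{c_j}$.

\medskip
\noindent 1. \emph{Punctual flags.}
Let $E'$ be the first summand of $\oh^n$ and $E''$ the sum of the others.
Then $\A$ is punctual of type $(n;\bs)$ if and only if $\A'=\I$ with
$D_j=c_j\cdot\infty$ for all $j$, and $\A''$ is punctual of type
$(n-1;\bs-1)$. Here $\A'_{j+1}/\A'_j$ is torsion of length $c_j$, and
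$\A''_j$ has rank $s_j-1$. Lemma \ref{key} gives
$h^0(\HH)=\sum_jc_j(s_j-1)$, and there are $q^{h^0(\HH)}$ extensions.
Summing over $\A''$ and the $c_j$, we find
$$\Zp_{n,\bs}=\Zp_{n-1,\bs-1}\cdot\prod_{j=1}^l\frac1{f^{1,j}_{s_j-1}}.$$
The last product consists of the required factors with $k=1$. By
induction $\Zp_{n-1,\bs-1}$ supplies the others, since its factor
$(i,j,k)$ is the required factor $(i,j,k+1)$.

\medskip
\noindent 2. \emph{Based flags.}
Exchange the roles: let $E''$ be the first summand and $E'$ the sum of the
others. If $\A$ is based, the first coordinate is nonzero on each
$\ev(\A_j)$. So $\A''=\I$, with all the $D_j$ supported in $\Aone$.

Consider any extension $\A$ of such an $\A''$ by a flag $\A'$, given by
$\phi\in H^0(\HH)$. Near $\infty$, the sheaf $\A_j$ is generated by $\A'_j$
and a section $(1,v_j)$, where $v_j$ lifts $\phi_j(1)$. Hence $\A$ is based
of type $(n;\bs)$ if and only if $\A'$ is based of type $(n-1;\bs-1)$ and
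$v_j(\infty)\in\ev(\A'_j)$ for all $j$. The last condition says that each
$\phi_j(1)$ is zero in the fiber of $E'/\A'_j$ at $\infty$.

Suppose that $\A'$ is based. Near $\infty$ we have $\A''_j=\oh$, so
\eqref{compat} says that $\phi_j(1)$ is the image of $\phi_1(1)$. Thus
$\phi\mapsto\phi_1(1)$ identifies $\HH$ with $E'/\A'_1$ near $\infty$. This
sheaf is locally free at $\infty$, because $\dim\ev(\A'_1)$ equals the rank
of $\A'_1$. The based extensions are therefore the sections of $\HH$ that
vanish at $\infty$, and these form the space $H^0(\HH(-1))$.

By Riemann--Roch, $\chi(\mathcal F(-1))=\deg\mathcal F$ for every coherent
sheaf $\mathcal F$ on $\Pone$. Put $d'_j=-\deg\A'_j$, so that $d'_{l+1}=0$.
Lemma \ref{key} gives
\begin{align*}
h^0(\HH(-1))
&=\sum_{j=1}^l\bigl(d'_j-d'_{j+1}+(s_{j+1}-s_j)(c_j+\cdots+c_l)\bigr)\\
&=d'_1+\sum_{j=1}^lc_j(s_{j+1}-s_1).
\end{align*}
There are $q^{c_j}$ choices for $D_j$, one for each monic polynomial of
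degree $c_j$. Summing over $\A'$ and the $D_j$, we find
$$\Zb_{n,\bs}(t_1,\ldots,t_l)=\Zb_{n-1,\bs-1}(qt_1,t_2,\ldots,t_l)
\cdot\prod_{j=1}^l\frac1{f^{1,j}_{s_{j+1}-s_1+1}}.$$
The last product consists of the required factors with $k=s_1$. By
induction, the factor $(i,j,k)$ of $\Zb_{n-1,\bs-1}$ is
$1/f^{i,j}_{s_{j+1}-k}$. For $i>1$ it does not involve $t_1$, and it is the
required factor $(i,j,k+1)$. For $i=1$, where $0<k<s_1$, the substitution
$t_1\mapsto qt_1$ turns it into the required factor $(1,j,k)$.
\end{proof}

\section{Poincar\'e polynomials}\label{poincare}

The next statement is the decomposition of \cite[\S2]{fk}, written for
partial flags and for point counts.

\begin{prop}\label{factor}
$Z_{n,\bs}=\#\F(K)\cdot\Zp_{n,\bs}\cdot\Zb_{n,\bs}$.
\end{prop}

\begin{proof}
Let $R$ be the local ring of $\Pone$ at $\infty$, a discrete valuation
ring. Call a flag \emph{regular} if its stalks at $\infty$ are direct
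summands of $R^n$, or equivalently if $\dim\ev(\A_j)=s_j$ for all $j$.

Group the flags into classes according to their restriction to $\Aone$. In
a given class the generic fiber $W_j$ of $\A_j$ is fixed; put
$N_j=W_j\cap R^n$. Taking stalks at $\infty$ identifies the class with the
set of chains of $R$-modules $M_1\subset\cdots\subset M_l$ with $M_j$ of
finite colength in $N_j$. The class has exactly one regular member
$\tilde\A$, given by $M_j=N_j$, and
$$t^\A=t^{\tilde\A}\prod_j t_j^{\operatorname{length}(N_j/M_j)}.$$
The successive quotients of $0\subset N_1\subset\cdots\subset N_l\subset R^n$
are torsion free, hence free. So some automorphism of $R^n$ carries every
$N_j$ to $R^{s_j}$. It follows that the total weight of the class is
$t^{\tilde\A}$ times a series which does not depend on the class. This
series is $\Zp_{n,\bs}$, because the punctual flags form a class whose
regular member has weight $1$.

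It remains to sum the weights of the regular flags. The group $GL_n(K)$
permutes these flags and preserves weights. Evaluation at $\infty$ maps them
equivariantly to $\F(K)$, on which $GL_n(K)$ acts transitively. The fiber
over $(K^{s_1}\subset\cdots\subset K^{s_l})$ is the set of based flags, so
the sum is $\#\F(K)\cdot\Zb_{n,\bs}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The decomposition of $\F$ into Schubert cells shows that $\#\F(K)$ is the
value of $\poinc(\F)$ at $z=q$. Let $P_\bd\in\mathbb Z[z]$ be the coefficient
of $t_1^{d_1}\cdots t_l^{d_l}$ on the right side of the formula in Theorem
\ref{main}. Propositions \ref{two} and \ref{factor} show that
$\#\HQ(\mathbb F_q)=P_\bd(q)$ for every prime power $q$. By Theorems
\ref{smooth} and \ref{weil}, the odd Betti numbers of $\HQ$ vanish and
$\poinc(\HQ)=P_\bd(z)$.
\end{proof}

\section{Special cases}\label{special}

\subsection{Quot schemes}
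For $l=1$ and $s_1=s$, the two factors are
$$\Zp=\prod_{k=1}^s\frac1{1-tq^{s-k}},\qquad
\Zb=\prod_{k=1}^s\frac1{1-tq^{n-k+1}}.$$
The first is the classical series counting submodules of $R^s$ by
colength.

\subsection{Complete flags}
For $l=n-1$ and $s_i=i$, the case treated in \cite{lau} and \cite{fk}, they
are
$$\Zp=\prod_{1\leq i\leq j<n}\frac1{1-t_i\cdots t_jq^{j-i}},\qquad
\Zb=\prod_{1\leq i\leq j<n}\frac1{1-t_i\cdots t_jq^{j-i+2}}.$$

\subsection{An example}
Let $l=1$ and $s_1=1$. A flag of weight $t^d$ is a nonzero $n$-tuple of
polynomials of degree at most $d$, up to a scalar. Let $e$ be the largest
degree that occurs. The coefficients in degree $e$ give a point of
$\F=\mathbf P^{n-1}$, the lower coefficients can be chosen in $q^{ne}$ ways,
and the colength at $\infty$ is $d-e$. These are the three factors of
Proposition \ref{factor}:
$$\sum_{d\geq0}\#\mathbf P^{n(d+1)-1}(K)\,t^d
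=\frac{1-q^n}{1-q}\cdot\frac1{1-tq^n}\cdot\frac1{1-t}.$$

\end{document}
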